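\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\tGH}{\widetilde{GH}{}}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cobordism Sequence via One Sublevel Set]{The Generating Family Exact Sequence of a Lagrangian Cobordism via One Sublevel Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabloff and Traynor showed that an embedded Lagrangian cobordism with a generating family induces a long exact sequence relating the generating family cohomology of its Legendrian ends to the singular cohomology of the cobordism. We give a short, self-contained proof. The sequence turns out to be that of a triple of spaces: the domain of the difference function, its sublevel set at level zero, and the part of that sublevel set near the positive end. The terms are identified by following the gradient flow, with no need for Hamiltonian shearing, wrapped cohomology, or mapping cones. The proof works with arbitrary coefficients and requires neither orientability nor genericity.
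\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Questions}

A Lagrangian cobordism ties the invariants of its Legendrian ends to its own topology. Chantraine \cite{chantraine} established this for the classical invariants of Legendrian knots. For generating family cohomology, an invariant developed in \cite{traynor, jordan-traynor, fuchs-rutherford}, the basic result is the long exact sequence of Sabloff and Traynor \cite[Theorem 1.1]{st}, from which they derive obstructions to cobordisms and fillings.

Their proof is modeled on wrapped Floer theory. They add a shearing Hamiltonian to the difference function of the cobordism, so that the Reeb chords of the ends become critical points. They then define two wrapped cohomology groups, show that one vanishes, and recognize the space underlying the other as a relative mapping cone. This calls for a system of inequalities among the auxiliary parameters and a close study of how the sheared sublevel sets vary along the ends. The stable homotopy refinement of the filling case, due to Tanaka and Traynor \cite{tanaka-traynor}, also uses a sheared difference function.

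Parallel sequences are known for other Legendrian invariants. For those defined by holomorphic curves, see Ekholm \cite{ekholm}, Golovko \cite{golovko}, and Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko \cite{cdgg}; for microlocal sheaves, see Li \cite{li-1}. These results apply more widely, but rest on considerably heavier foundations. Since the statement for generating families involves only sublevel sets of smooth functions, one may ask:

\begin{quote}
\textbf{Source of the Sequence:} Is the exact sequence of a cobordism already visible in the sublevel sets of its unmodified difference function?
\end{quote}

We show that it is, and that one sublevel set suffices.

\subsection{Main Results}

Let $M$ be a closed manifold or $\rr^n$. Following \cite{st}, we write $(\Lambda_-,f_-)\prec_{(\overline L,F)}(\Lambda_+,f_+)$ for an embedded Lagrangian cobordism $\overline L\subset\rr\times J^1M$ with a tame, compatible triple of generating families. Its compact part is denoted by $L$, so $\partial L=\Lambda_-\sqcup\Lambda_+$. The definitions, including those of the relative and total groups $GH^*$ and $\tGH^*$, are recalled in Section~\ref{sec:background}. All cohomology is singular, with coefficients in an arbitrary abelian group.

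\begin{thm}\label{thm:main}
A cobordism $(\Lambda_-,f_-)\prec_{(\overline L,F)}(\Lambda_+,f_+)$ induces a homomorphism $\Psi_F$ and a long exact sequence
\[
\cdots\to GH^k(f_-)\xrightarrow{\ \Psi_F\ }GH^k(f_+)\to H^{k+1}(L,\Lambda_+)\to GH^{k+1}(f_-)\to\cdots.
\]
\end{thm}

This is \cite[Theorem 1.1]{st}, without the assumptions made there that the generating families are generic and that $L$ is orientable or the coefficients are $\zz_2$. The map $\Psi_F$ is the same as theirs; see Remark~\ref{rem:same-map}. Our argument also gives a sequence for the total group of the positive end.

\begin{thm}\label{thm:total}
Under the same hypothesis, there is a long exact sequence
\[
\cdots\to GH^k(f_-)\to\tGH^k(f_+)\to H^{k+1}(L)\to GH^{k+1}(f_-)\to\cdots.
\]
\end{thm}

Together, the two sequences recover the filling isomorphisms of \cite[Theorem 1.5]{st}.

\begin{cor}\label{cor:filling}
If $\Lambda_-=\emptyset$, then $GH^k(f_+)\cong H^{k+1}(L,\Lambda_+)$ and $\tGH^k(f_+)\cong H^{k+1}(L)$.
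\end{cor}

For fillings, the result of Tanaka and Traynor \cite{tanaka-traynor} already dispenses with orientability.

The idea of the proof is as follows. Let $D$ be the difference function of $F$, on the part $W$ of its domain that lies over a compact interval of the cobordism parameter $t$. Since $\overline L$ is embedded, the critical set of $D$ is a single copy $C$ of $L$, at level zero. Near both ends we have $\partial_tD=D/t$. There, the negative gradient flow moves toward smaller $t$ when $D>0$ and toward larger $t$ when $D<0$. Now let $P=\{D\le0\}$, and let $P_+$ be the part of $P$ near the positive end. Theorem~\ref{thm:main} is the exact sequence of the triple
\[
W\supset P\supset P_+.
\]
Indeed, the flow above level zero shows that $(W,P)$ computes $GH^*(f_-)$. The pair $(W,P_+)$ computes $GH^*(f_+)$ simply because $W$ is a product. Finally, the flow below level zero sweeps all of $P\setminus C$ into $P_+$, so the cohomology of $(P,P_+)$ comes from $C$ alone.

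Several ingredients have earlier sources. The identification of $C$ with $L$ and the use of the gradient flow to reach the negative end are from \cite{st}; our Proposition~\ref{prop:negative} is a level-zero version of a retraction in \cite[\S8.1]{st}. Cobordism maps have been described by restriction to the two ends, as ours will be, by Pan and Rutherford \cite{pan-rutherford} for Legendrian contact homology and by Li \cite{li-2} for sheaves. The argument that lets us flow all the way down to a critical level is \L ojasiewicz's \cite{lojasiewicz}. What appears to be new is the choice of triple, together with Proposition~\ref{prop:positive}, which takes the place of the wrapped theory. We assume no result from any of these papers, and rely only on textbook facts about flows, tubular neighborhoods, and singular cohomology.

\subsection{Plan of the Paper}

Section~\ref{sec:background} contains the definitions and two Morse-theoretic lemmas. In Section~\ref{sec:level-zero}, we examine difference functions near level zero and express generating family cohomology in terms of that level. Theorem~\ref{thm:main} is proved in Section~\ref{sec:les}, and Theorem~\ref{thm:total} and Corollary~\ref{cor:filling} in Section~\ref{sec:filling}.

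\section{Generating Family Background}\label{sec:background}

\subsection{Basic Definitions}

For a real-valued function $h$, we write $h^a=\{h\le a\}$, so that $h^\infty$ is the whole domain.

A smooth function $g(b,\eta)$ on $B\times\rr^N$ is a \dfn{generating family} if $0$ is a regular value of $\partial_\eta g$. Put $\Sigma_g=\{\partial_\eta g=0\}$. The family \dfn{generates} an embedded Lagrangian in $T^*B$ if $(b,\eta)\mapsto(b,\partial_bg)$ is a diffeomorphism from $\Sigma_g$ onto that Lagrangian. It generates an embedded Legendrian in $J^1B$ if the same is true of $(b,\eta)\mapsto(b,\partial_bg,g)$. The \dfn{difference function} of $g$ is
\[
h(b,\eta,\te)=g(b,\te)-g(b,\eta).
\]
A critical point of $h$ is exactly an ordered pair of points of $\Sigma_g$ with the same image in $T^*B$. In particular, the diagonal
\[
C_h=\{(b,\eta,\eta):(b,\eta)\in\Sigma_g\}
\]
consists of critical points with value $0$.

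Let $f\colon M\times\rr^N\to\rr$ generate an embedded Legendrian $\Lambda$. Assume that $f$ is \dfn{linear-at-infinity}, meaning that it equals a nonzero linear function of $\eta$ outside a compact set. Its difference function $\delta$ is defined on
\[
X=M\times\rr^N\times\rr^N.
\]
The critical values of $\delta$ off $C_\delta$ are plus and minus the lengths of the Reeb chords of $\Lambda$. Choose $0<\epsilon<\omega$ so that all these lengths lie in $(\epsilon,\omega)$.

\begin{defn}
The \dfn{relative} and \dfn{total generating family cohomology} groups of $f$ are
\[
GH^k(f)=H^{k+N+1}(\delta^\omega,\delta^\epsilon),\qquad
\tGH^k(f)=H^{k+N+1}(\delta^\omega,\delta^{-\epsilon}).
\]
\end{defn}

For cobordisms, identify the symplectization $\rr\times J^1M$ with $T^*(\rr_+\times M)$ by $(s,x,y,z)\mapsto(e^s,x,z,e^sy)$, and write $t=e^s$.

\begin{defn}\label{defn:cobordism}
The notation $(\Lambda_-,f_-)\prec_{(\overline L,F)}(\Lambda_+,f_+)$ means the following.
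\begin{enumerate}
\item The linear-at-infinity families $f_\pm\colon M\times\rr^N\to\rr$ generate the embedded Legendrians $\Lambda_\pm$, and $F\colon\rr_+\times M\times\rr^N\to\rr$ generates the embedded Lagrangian $\overline L$.
\item (Compatibility) For some $t_-<t_+$, we have $F=tf_-$ when $t\le t_-$ and $F=tf_+$ when $t\ge t_+$.
\item (Tameness) There are nonzero linear functions $A_t$ such that $F(t,x,\eta)=A_t(\eta)$ for $(x,\eta)$ outside a compact subset of $M\times\rr^N$.
\end{enumerate}
The \dfn{compact part} of $\overline L$ is $L=\overline L\cap\{t_-\le t\le t_+\}$.
\end{defn}

The compact set in (3) is understood to be locally uniform in $t$, so that by (2) a single set serves for all $t$. This convention is implicit in \cite[\S4.2]{st}, where the nonlinear part is taken to have compact support over a compact interval of $t$, and it is explicit in \cite{li-3}.

\subsection{Two Morse-Theoretic Lemmas}

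The first lemma is the usual deformation lemma, in a form that allows the lower level to be critical and the flow to exit through the boundary.

\begin{lem}\label{lem:deform}
Let $V$ be a metrically complete Riemannian manifold whose boundary is the disjoint union of closed sets $\partial_{\rm in}$ and $\partial_{\rm out}$, possibly empty. Let $h\colon V\to\rr$ be smooth, let $-\infty<a<b\le\infty$, and suppose that on $\{a<h\le b\}$:
\begin{enumerate}
\item $|\nabla h|^2\ge c\min(1,h-a)$ for a constant $c>0$;
\item $-\nabla h$ points strictly inward along $\partial_{\rm in}$ and strictly outward along $\partial_{\rm out}$.
\end{enumerate}
Then $h^b$ deformation retracts onto $h^a\cup(h^b\cap\partial_{\rm out})$.
\end{lem}

\begin{proof}
We may take $a=0$. For $0<h(w)\le b$, let $\gamma_w$ be the trajectory of $-\nabla h/|\nabla h|^2$ starting at $w$, stopped if it reaches $\partial_{\rm out}$. Until it stops, $h$ decreases at unit rate, and by (1) the speed is at most $c^{-1/2}(1+h^{-1/2})$. Hence the part of a trajectory on which $0<h\le y$ has length at most
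\[
\lambda(y)=c^{-1/2}\bigl(y+2\sqrt y\,\bigr).
\]
By completeness and (2), $\gamma_w$ is defined on $[0,h(w))$. Set
\[
R(w,s)=\gamma_w\bigl(s\,h(w)\bigr),\qquad 0\le s<1.
\]
This map is continuous because the flow is transverse to $\partial_{\rm out}$, and
\[
\dist\bigl(R(w,s),R(w,s')\bigr)\le\lambda\bigl((1-s)h(w)\bigr)\qquad\text{for }s\le s'<1.
\]
Thus $R(\cdot,s)$ converges locally uniformly as $s\to1$, and the limit takes values in $\{h=0\}\cup\partial_{\rm out}$. The case $s=0$ of the same inequality shows that $R$ extends continuously by the identity on $h^0$. The extended map is the required deformation.
\end{proof}

The second lemma needs only the eventual behavior of individual trajectories.

\begin{lem}\label{lem:absorb}
Let $\phi_s$, $s\ge0$, be a continuous semiflow on a space $Y$, and let $Z\subset Y$ satisfy $\phi_s(Z)\subset Z$ for all $s$. If every trajectory meets the interior of $Z$, then $H^*(Y,Z)=0$.
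\end{lem}

\begin{proof}
The open sets $\phi_s^{-1}(\operatorname{int}Z)$ cover $Y$, and a trajectory that enters $Z$ stays there. So any compact subset of $Y$, in particular the support of any relative cycle, is carried into $Z$ by some $\phi_s$. Since $\phi_s$ is homotopic to the identity as a map of pairs, $H_*(Y,Z;\zz)=0$. Now apply the universal coefficient theorem.
\end{proof}

\section{Difference Functions at Level Zero}\label{sec:level-zero}

\subsection{Setup}

Fix a cobordism as in Definition~\ref{defn:cobordism}. We make two harmless adjustments.

First, we arrange that $A_t=tA$ for a fixed linear function $A$. Write $A_t(\eta)=t\,a_t^{\top}\eta$, where $a_t$ is a smooth path in $\rr^N\setminus0$ that is constant on each end. The solution $T_t\in GL_N(\rr)$ of the linear equation
\[
\dot T_t=-|a_t|^{-2}a_t\,\dot a_t^{\top}\,T_t,\qquad T_{t_-}=\mathrm{id},
\]
is constant on each end, and $a_t^\top T_t$ is independent of $t$. Replace $F$ by $F(t,x,T_t\eta)$. This preserves $\overline L$ and $f_-$, and changes $f_+$ only by a linear change of fiber coordinates, which does not affect its cohomology groups.

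Second, we enlarge $I=[t_-,t_+]$ so that it has disjoint collars
\[
I_-=[t_-,t_-+\kappa),\qquad I_+=(t_+-\kappa,t_+],
\]
with $F=tf_\pm$ for $t$ in a neighborhood of the closure of $I_\pm$. This only adds collars to $L$.

Let $\delta_\pm$ and $D$ be the difference functions of $f_\pm$ and $F$. Unless we say otherwise, $D$ is restricted to
\[
W=I\times X.
\]
Give $M$ a complete metric, and give $X$ and $W$ the product metrics. We will use three properties of $D$.
\begin{itemize}
\item[(D1)] The critical set of $D$ is exactly $C=C_D$, and $C$ is diffeomorphic to $L$. This holds because $\Sigma_F$ embeds in $T^*(\rr_+\times M)$.
\item[(D2)] For $t$ near the closure of $I_\pm$, we have $D=t\delta_\pm$, and hence $\partial_tD=D/t$.
\item[(D3)] The $X$-component of $\nabla D$ is bounded, and $|t\partial_tD-D|\le m$ for some constant $m$. This holds because $F=tA(\eta)$ outside a compact subset of $I\times M\times\rr^N$.
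\end{itemize}

\subsection{A Normal Form and a Gradient Estimate}

In the next two lemmas, $g\colon B\times\rr^N\to\rr$ is either a linear-at-infinity generating family over $B=M$ or the restriction of $F$ to $B=I\times M$, and $h$ is its difference function. In both cases $C_h$ is compact.

\begin{lem}\label{lem:normal}
There is a smooth map $(p,q)\colon B\times\rr^{2N}\to\rr^N\times\rr^N$, with $0$ as a regular value, such that
\[
h=|p|^2-|q|^2\qquad\text{and}\qquad C_h=(p,q)^{-1}(0).
\]
\end{lem}

\begin{proof}
As in Hadamard's lemma, put
\[
v=\te-\eta,\qquad G=\int_0^1\partial_\eta g(b,\eta+sv)\,ds,
\]
so that $h=\langle v,G\rangle$. On $\{v=0\}$ we have $G=\partial_\eta g$, which has $0$ as a regular value. Hence $(v,G)$ vanishes exactly on $C_h$ and is a submersion there. Take $p=\frac12(v+G)$ and $q=\frac12(v-G)$.
\end{proof}

Since $p$ and $q$ are defined globally, they trivialize the positive and negative normal directions along $C_h$. This is why orientations will play no role.

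\begin{lem}\label{lem:gradient}
Let $J\subset\rr$ be a closed interval, possibly unbounded, such that every critical point in $h^{-1}(J)$ lies in $C_h$. Then there is a constant $c>0$ with
\[
|\nabla h|^2\ge c\min(1,|h|)\quad\text{on }h^{-1}(J).
\]
\end{lem}

\begin{proof}
We have $dh=2\langle p,dp\rangle-2\langle q,dq\rangle$, and $(p,q)$ is a submersion along the compact set $C_h$. So on an open neighborhood of $C_h$,
\[
|\nabla h|^2\ge c\,(|p|^2+|q|^2)\ge c\,|h|
\]
for some $c>0$. Next, $|\partial_\eta g|$ has a positive lower bound outside a compact set $K\subset B\times\rr^N$. The same bound holds for $|\nabla h|$ wherever $(b,\eta)\notin K$ or $(b,\te)\notin K$. The remaining points of $h^{-1}(J)$ form a compact set without critical points, so $|\nabla h|$ has a positive lower bound there as well.
\end{proof}

By (D1), the lemma applies to $D$ with $J=\rr$.

\subsection{Generating Family Cohomology}

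We can now remove the levels $\epsilon$ and $\omega$ from the definitions. The advantage of level zero is that it is unaffected by the factor $t$ in (D2).

\begin{prop}\label{prop:level-zero}
For a linear-at-infinity generating family $f$ of an embedded Legendrian, inclusions induce isomorphisms
\[
GH^k(f)\cong H^{k+N+1}(X,\delta^0),\qquad
\tGH^k(f)\cong H^{k+N+1}(X,\delta^0\setminus C_\delta).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:gradient} applies with $J=[\omega,\infty)$ and with $J=[-\epsilon,\epsilon]$. By Lemma~\ref{lem:deform}, $X$ deformation retracts onto $\delta^\omega$, and $\delta^\epsilon$ onto $\delta^0$. This proves the first statement.

For the second, it remains to show that $H^*(\delta^0\setminus C_\delta,\delta^{-\epsilon})=0$. The vector field $-\nabla\delta$ is bounded, hence complete, and its forward flow preserves both sets. Suppose that a trajectory in $\delta^0\setminus C_\delta$ never enters $\{\delta<-\epsilon\}$. It is nonconstant, so from time $1$ on it satisfies $\delta\le-\nu$ for some $\nu>0$. Lemma~\ref{lem:gradient} then makes $\delta$ decrease at rate at least $c\min(1,\nu)$ forever, a contradiction. Thus Lemma~\ref{lem:absorb} applies.
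\end{proof}

\section{The Long Exact Sequence of a Cobordism}\label{sec:les}

Let $P=\{D\le0\}\subset W$. For a subset $S\subset W$, write $S_\pm=S\cap(I_\pm\times X)$; these are open subsets of $S$. By (D2),
\begin{equation}\label{eqn:collars}
W_\pm=I_\pm\times X,\qquad P_\pm=I_\pm\times\delta_\pm^0,\qquad C_\pm=I_\pm\times C_{\delta_\pm}.
\end{equation}
Proposition~\ref{prop:level-zero} therefore gives
\begin{equation}\label{eqn:ends}
H^{k+N+1}(W_\pm,P_\pm)\cong GH^k(f_\pm).
\end{equation}

The theorem follows from three propositions. They describe, in turn, the flow above level zero, the flow below level zero, and a neighborhood of the critical set.

\begin{prop}\label{prop:negative}
Restriction $H^*(W,P)\to H^*(W_-,P_-)$ is an isomorphism.
\end{prop}

\begin{prop}\label{prop:positive}
$H^*(P\setminus C,\,P_+\setminus C)=0$.
\end{prop}

\begin{prop}\label{prop:local}
There are isomorphisms
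\[
H^j\bigl(P,P_+\cup(P\setminus C)\bigr)\cong H^{j-N}(L,\Lambda_+),\qquad
H^j(P,P\setminus C)\cong H^{j-N}(L).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $j=k+N+1$ in the exact sequence of the triple $(W,P,P_+)$:
\[
\cdots\to H^j(W,P)\to H^j(W,P_+)\to H^j(P,P_+)\to H^{j+1}(W,P)\to\cdots.
\]
The first term is $GH^k(f_-)$, by Proposition~\ref{prop:negative} and \eqref{eqn:ends}. The inclusion $W_+\subset W$ is a homotopy equivalence, so the second term is $H^j(W_+,P_+)\cong GH^k(f_+)$. We define $\Psi_F$ to be the map between these two terms.

For the third term, note that $P_+$ and $P\setminus C$ are open in $P$. Excision and Proposition~\ref{prop:positive} give
\[
H^*\bigl(P_+\cup(P\setminus C),P_+\bigr)\cong H^*(P\setminus C,P_+\setminus C)=0.
\]
Hence, by Proposition~\ref{prop:local},
\[
H^j(P,P_+)\cong H^j\bigl(P,P_+\cup(P\setminus C)\bigr)\cong H^{k+1}(L,\Lambda_+).\qedhere
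\]
\end{proof}

\subsection{The Flow Above Level Zero}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Let $X_\pm=\{t_\pm\}\times X$ be the two faces of $W$. Where $D>0$, (D2) shows that $-\nabla D$ points strictly inward along $X_+$ and strictly outward along $X_-$. By Lemmas~\ref{lem:gradient} and \ref{lem:deform}, $W$ deformation retracts onto $P\cup X_-$. Thus restriction gives isomorphisms
\[
H^*(W,P)\cong H^*(P\cup X_-,P)\cong H^*(P_-\cup X_-,P_-).
\]
The second is excision of the closed set $P\setminus P_-$, which lies in the open subset $P\setminus X_-$ of $P\cup X_-$. Finally, $P_-\cup X_-\subset W_-$ is a homotopy equivalence, since by \eqref{eqn:collars} both spaces deformation retract onto $X_-$.
\end{proof}

\subsection{The Flow Below Level Zero}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Choose a smooth function $\beta\colon\rr_+\to[0,1]$ equal to $1$ for $t\le t_+-\kappa$ and to $0$ for $t\ge t_+$. Consider a forward trajectory of $-\beta(t)\nabla D$ in $\rr_+\times X$ that starts in $P$. It satisfies $D\le0$ at all times, so by (D2),
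\[
\dot t=-\beta D/t\ge0\qquad\text{whenever $t$ is near the closure of $I_-$ or $I_+$.}
\]
It therefore cannot leave $W$ through $X_-$, and it cannot cross $X_+$, where the vector field vanishes. For the same reasons, once it is in $P_+$ it stays there. Its velocity in $X$ is bounded by (D3), so it exists for all positive time. Since the points of $C$ are fixed, we obtain a semiflow on $P\setminus C$ that preserves the open subset $P_+\setminus C$.

By Lemma~\ref{lem:absorb}, it suffices to show that every trajectory in $P\setminus C$ enters $P_+$. Suppose that one does not, so that $\beta=1$ along it. By (D1), $D$ is strictly decreasing along it, so from time $1$ on we have $D\le-\nu$ for some $\nu>0$. Lemma~\ref{lem:gradient} then gives $\dot D\le-c\min(1,\nu)$, and hence $D\to-\infty$. But now (D3) yields
\[
\dot t=-\partial_tD\ge\frac{-D-m}{t}\longrightarrow+\infty,
\]
which is impossible because $t$ remains in $I$.
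\end{proof}

\subsection{A Neighborhood of the Critical Set}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $r\colon U\to C$ be the nearest-point projection of a thin open tubular neighborhood of the compact submanifold $C\subset W$. Both $C$ and the metric are products near the closures of $W_\pm$, so $r$ preserves $t$ there. In particular, the boundary of $W$ causes no difficulty, and $r^{-1}(C_+)=U_+$ if $U$ is thin enough.

By Lemma~\ref{lem:normal}, the restriction of $(p,q)$ to each fiber of $r$ is a local diffeomorphism at the point of $C$. By the inverse function theorem and the compactness of $C$, we may shrink $U$ so that
\[
(r,p,q)\colon U\to C\times\mathbb B^{2N}
\]
is a diffeomorphism, where $\mathbb B^{2N}$ is a small open ball about $0$. It takes $P\cap U$ to $C\times Q$ and $P_+\cap U$ to $C_+\times Q$, where
\[
Q=\{(p,q)\in\mathbb B^{2N}:|p|\le|q|\}.
\]
Excising the closed set $P\setminus U$, which lies in the open subset $P\setminus C$ of $P$, we get
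\[
H^j\bigl(P,P_+\cup(P\setminus C)\bigr)\cong H^j\bigl((C,C_+)\times(Q,Q\setminus0)\bigr).
\]
Since $q\ne0$ on $Q\setminus0$, scaling $p$ to zero deformation retracts $(Q,Q\setminus0)$ onto $(\mathbb B^N,\mathbb B^N\setminus0)$. By the K\"unneth formula, the last group is $H^{j-N}(C,C_+)$. The diffeomorphism $C\cong L$ takes $C_+$ to a collar of $\Lambda_+$, which proves the first isomorphism. The second follows in the same way, with $P_+$ and $C_+$ replaced by the empty set.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:same-map}
By construction, $\Psi_F=\res_+\circ\res_-^{-1}$, where $\res_\pm$ restricts classes on $(W,P)$ to the faces $X_\pm$. The map of \cite[\S8.1]{st} is defined on the pair $(D^\Omega,D^\mu)$ in $W$, for small $\mu>0$ and large $\Omega$; the shearing term vanishes over $I$. It is induced by including the positive face and then deformation retracting onto the union of $D^\mu$ and the negative face. So it too is $\res_+\circ\res_-^{-1}$, formed with that pair.

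To compare the two maps, consider the inclusions
\[
(D^\Omega,D^\mu)\subset(W,D^\mu)\supset(W,P).
\]
On each face, they induce the identification of Proposition~\ref{prop:level-zero}. The proof of Proposition~\ref{prop:negative}, with $D^\mu$ in place of $P$, shows that a class on the negative face extends to $(W,D^\mu)$. This extension restricts to the unique extensions on the other two pairs, so the two maps agree.
\end{rem}

\section{Filling Isomorphisms}\label{sec:filling}

The total group is obtained by changing the last space of the triple.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Use the exact sequence of $(W,P,P\setminus C)$, again with $j=k+N+1$. As before, $H^j(W,P)\cong GH^k(f_-)$. Proposition~\ref{prop:local} gives $H^j(P,P\setminus C)\cong H^{k+1}(L)$. For the middle term, Proposition~\ref{prop:positive}, the homotopy equivalence $W_+\subset W$, \eqref{eqn:collars}, and Proposition~\ref{prop:level-zero} give
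\[
H^j(W,P\setminus C)\cong H^j(W,P_+\setminus C)\cong H^j(W_+,P_+\setminus C)\cong\tGH^k(f_+).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
If $\Lambda_-$ is empty, then $\delta_-$ has no critical points. By Lemmas~\ref{lem:gradient} and \ref{lem:deform}, $X$ deformation retracts onto $\delta_-^0$, so $GH^*(f_-)=0$. The sequences of Theorems~\ref{thm:main} and \ref{thm:total} then reduce to the stated isomorphisms.
\end{proof}

\end{document}
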